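# The sharp decay threshold for quasilinear wave systems on product spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huneau and Stingo proved small-data global existence for a quasilinear wave system on $\mathbb R^{1+3}\times\mathbb S^1$ that models Kaluza–Klein gravity. Their hypothesis puts a weight stronger than $\langle x\rangle^5$ on the massive modes. We prove global existence with the single weight $\langle x\rangle^a$, for any $a>1/2$, and with the circle replaced by any closed manifold. The top-order energy stays bounded. The exponent is sharp for the class of systems considered: for $a<1/2$ we exhibit blow-up from arbitrarily small data.

## 1. Introduction

Let $K$ be a closed connected Riemannian manifold of dimension $d\ge1$. On $\mathbb R^{1+3}_{t,x}\times K_y$ write $\Box=-\partial_t^2+\Delta_x$ and $\partial=(\partial_t,\nabla_x,\nabla_y)$. For $W$ with values in $\mathbb R^m$ we study

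$$\Box W+(1+u)\Delta_KW=\mathcal N(W,W),\qquad u=\ell(W).\tag{1.1}$$

Here $\ell$ is a linear functional on $\mathbb R^m$. The bilinear form $\mathcal N(\phi,\psi)$ is *admissible*, meaning that each component is a constant-coefficient combination of the following terms, with Greek indices running over $t,x_1,x_2,x_3$:

- the null forms $Q_0=\partial_t\phi^i\partial_t\psi^j-\nabla_x\phi^i\cdot\nabla_x\psi^j$ and $Q_{\alpha\beta}=\partial_\alpha\phi^i\partial_\beta\psi^j-\partial_\beta\phi^i\partial_\alpha\psi^j$;
- $Y\phi^i\,\partial_\alpha\psi^j$ and $\partial_\alpha\phi^i\,Y\psi^j$, with $Y$ a smooth divergence-free vector field on $K$;
- $H(\nabla_y\phi^i,\nabla_y\psi^j)$, with $H$ a smooth tensor on $K$.

The system of Huneau and Stingo [HS] is the case $K=\mathbb S^1$, $W=(u,v)$.

Let $\phi^\flat$ be the mean of $\phi$ over $K$ and let $\phi^\natural=\phi-\phi^\flat$. The zero mode $W^\flat$ solves a wave equation. The massive part $W^\natural$ solves an infinite Klein–Gordon system.

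### Previous results

Huneau and Stingo prove global existence when $\langle x\rangle^{k+\alpha/2}\partial^k(W,\partial_tW)$ is initially small in $H^1\times L^2$ for $k\le5$ and some $\alpha>0$. (We quote the arXiv version. Its proof starts from an energy with weight $\langle x\rangle^{(1+\alpha)/2}$ on $\partial W$.) By Poincaré's inequality, the massive part must carry the weight $\langle x\rangle^{5+\alpha/2}$.

Later work on $\mathbb R^{1+3}\times\mathbb S^1$ also uses weights that grow with the number of derivatives. Huneau, Stingo and Wyatt [HSW] proved stability of the Kaluza–Klein spacetime for the Einstein equations, with one more power of $\langle x\rangle$ for each $x$-derivative. Hou, Tao and Yin [HTY] treated nonlinearities $Q(\partial W,\partial^2W)$ with a partial null condition, with weight $\langle x\rangle^{2+k}$ on derivatives of order $k\le26$.

For other internal spaces, there is global existence for a semilinear three-form equation [Et], almost global existence in Neumann waveguides [MS], and stability of supersymmetric compactifications with at least nine noncompact space dimensions [ABWY]. Finite wave–Klein–Gordon systems with the same long-range coupling are treated in [LM, IP] for more localized data.

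For null-form equations on $\mathbb R^{1+3}$ itself, Pusateri and Shatah [PS] use the weight $|x|^2$. Gao and Yin [GY] recently lowered this to $\langle x\rangle^{1+\mu}$, $\mu>0$, for quasilinear equations of $Q_0$ type. Nonresonant Klein–Gordon equations need no weight [Sc, HY]. However, (1.1) has a massless mode, and on $\mathbb S^1$ its masses are resonant.

### New results

For data $(W,\partial_tW)=(f,g)$ with $f\in L^6$, put

$$\|(f,g)\|_{N,a}=\|\langle x\rangle^a(\nabla_{x,y}f,\,g)\|_{H^N(\mathbb R^3\times K)} .$$

**Theorem 1.** *Let $\frac12<a\le\frac23$ and $\gamma>0$. There are $N=N(a,\gamma,d)$ and $\epsilon_0>0$ such that the following holds. If $\|(f,g)\|_{N,a}\le\epsilon\le\epsilon_0$, then (1.1) with data $(f,g)$ at $t=1$ has a unique global classical solution. It satisfies*

$$\|\partial W(t)\|_{H^N}\le C\epsilon,\qquad \|\partial W(t)\|_{L^\infty}\le C\epsilon t^{-a+\gamma},\qquad \int_1^\infty\|W^\natural(t)\|_{W^{2,\infty}}\,dt\le C\epsilon .$$

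*Moreover, $\|\partial(W^\flat-W_+)(t)\|_{H^N}\to0$ for some free wave $W_+$.*

Global existence for every $a>1/2$ follows, since the norm increases with $a$. Taking data independent of $y$ covers all semilinear quadratic null-form systems on $\mathbb R^{1+3}$, with weight $\langle x\rangle^{1/2+}$ and no angular regularity.

**Theorem 2.** *On $\mathbb R^{1+3}\times\mathbb S^1$ consider the admissible system*

$$(\Box+\partial_y^2)z=0,\qquad(\Box+\partial_y^2)v=Q_0(v,v)-(\partial_yv)^2+2\,\partial_yz\,\partial_yv .\tag{1.2}$$

*For every $a<\frac12$, $N$ and $\epsilon>0$ there are $C_c^\infty$ data with $\|\cdot\|_{N,a}\le\epsilon$ for which (1.2) has no future-global $C^2$ solution.*

All the interactions in (1.2) are among those allowed in [HS]. One may take $\ell=0$, or adjoin a component $u\equiv0$.

The price of the optimal weight is regularity. Our $N$ is larger than in [HS] and tends to infinity as $a\downarrow\frac12$. We do not recover the faster decay rates that [HS] obtains for localized data. Theorem 2 concerns one system of the class, not each of them, and the endpoint $a=\frac12$ is left open.

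### Method

Our data do not allow even one Lorentz vector field $Z$. We approximate $W$ by exact solutions $W^R$ with $W-W^R=O(R^{-a})$ and $ZW^R=O(R^{1-a})$, in the spirit of Bona and Smith [BS]. Both bounds come from the linearized equation.

That equation contains a scale-critical term in which the zero mode is undifferentiated. We control it by a Kato-type smoothing estimate (cf. [Ka]), whose hypothesis is a bound on integrals of $|W^\natural|^2$ over light cones. This bound allows no loss in $t$. We recover it by transporting the local energy along the rays $x=vt$.

We also use Alinhac's ghost weight idea [Al], and a fixed-time version of Klainerman's ODE argument for Klein–Gordon equations [Kl, LM, HS]. A single vector field is combined with Huygens' principle and Strichartz estimates in [GY]. The exponent $1/2$ is familiar from the Hartree equation [HNO]. Theorem 2 combines geometric optics with Nirenberg's exponential substitution; compare the Schrödinger example in [OS].

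## 2. Preliminaries

### Notation

Put $b=a-\frac12$, $\kappa=b/10$ and $\frac1p=\frac12-\frac a3$, so that $3<p<4$. Let $\delta$ be a sufficiently small absolute multiple of $\min(b,\gamma)$, and set

$$M=\lceil2/\delta\rceil,\qquad n=M+2d+40,\qquad N=n+M+7,\qquad \eta=\epsilon^{1/2}.$$

Constants in $\lesssim$ may depend on the equation, $a$ and $\delta$. We choose $\epsilon_0$ last.

For $T\ge2$ let $I_T=[T/2,T]$. Unless another interval is shown, $L^sL^{s'}$ means $L^s(I_T;L^{s'}(\mathbb R^3))$. We write $X\lessapprox Y$ for $X\lesssim T^{C\delta}Y$ with an **absolute** constant $C$. A sum $\sum_{T'}$ runs over $T'=T$ and the powers of $2$ in $[2,T]$, so that the $I_{T'}$ cover $[1,T]$.

Let $r=|x|$, $\omega=x/r$, $q=t-r$, $w=1+\min(|q|,t)$ and $\Lambda=(1-\Delta_K)^{1/2}$. Define

$$|\phi|_k(t,x)=\sum_{|\alpha|+j\le k}\|\partial_{t,x}^\alpha\phi(t,x,\cdot)\|_{H^j(K)} .$$

Poincaré's inequality gives $|\phi^\natural|_k\lesssim|\nabla_y\phi|_k$. Since $|\nabla_x|\phi|_k|\lesssim|\phi|_{k+1}$, Sobolev embeddings in $x$ apply to these functions. Products are estimated by Leibniz' rule, using $H^d(K)\subset L^\infty$ on the factor with fewer derivatives.

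For a unit vector $\nu\in\mathbb R^3$ let $G_\nu=(\nabla_x+\nu\partial_t,\nabla_y)$. Let $|G\phi|_k$ denote $|G_\nu\phi|_k$, with $\nu=\omega$ substituted after differentiating. Put

$$\Theta_k[\phi]=t^{1/2}|G\phi|_k+w^{1/2}|\partial\phi|_k,\qquad \Psi_k[\psi]=t^{-1/2}|\partial\psi|_k+w^{-1/2}|G\psi|_k .$$

If $|x-x'|\le1$, then $|\omega(x)-\omega(x')|\lesssim\langle r\rangle^{-1}\lesssim w/t$. Hence, for space-time translations by $|\zeta|\le1$ within $\{t\ge1\}$,

$$\Theta_k[\phi(\cdot+\zeta)]\lesssim\Theta_k[\phi](\cdot+\zeta).\tag{2.1}$$

### Admissible forms

Substituting $\nabla_x=(\nabla_x+\nu\partial_t)-\nu\partial_t$ gives, for every $\nu$,

$$|\mathcal N(\phi,\psi)|\lesssim|G_\nu\phi||\partial\psi|+|\partial\phi||G_\nu\psi| .\tag{2.2}$$

As $n\ge N/2+d+2$, the same substitution and Leibniz' rule give

$$|\mathcal N(U,\psi)|_{n-2}\lesssim\Theta_n[U]\Psi_{n-2}[\psi],\qquad|\mathcal N(W,W)|_N\lesssim\Theta_n[W]\Psi_N[W].\tag{2.3}$$

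Let $Q$ be the null-form part of $\mathcal N$. The fields $Y$ are divergence free, so

$$\mathcal N(\phi,\psi)^\flat=Q(\phi^\flat,\psi^\flat)+\mathcal N(\phi^\natural,\psi^\natural)^\flat .\tag{2.4}$$

A solution satisfies $\Box W^\flat=(\mathcal N(W,W)+\nabla_yu\cdot\nabla_yW)^\flat$. Thus

$$\Box W^\flat=Q(W^\flat,W^\flat)+O(|W^\natural|_1^2),\qquad|\Box W^\flat|_n\lesssim|\partial W|_n^2 .\tag{2.5}$$

### Vector fields

Let $Z$ range over the boosts $L_i=t\partial_i+x_i\partial_t$ and the rotations $\Omega$. The form $Z\mathcal N(\phi,\psi)-\mathcal N(Z\phi,\psi)-\mathcal N(\phi,Z\psi)$ is again admissible.

With $S=t\partial_t+x\cdot\nabla_x$, direct computation gives

$$\partial_\alpha(S\phi+2\phi)=x_\alpha\Box\phi-\partial^\beta(x_\alpha\partial_\beta-x_\beta\partial_\alpha)\phi .\tag{2.6}$$

Combine this with the classical inequality $|q||\partial_{t,x}\phi|\lesssim|S\phi|+|Z\phi|$ and with $t+r\le2t+|q|$. For $\phi=\phi(t,x)$ we get

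$$w|\partial^2\phi|_k\lesssim t|\Box\phi|_k+|\partial Z\phi|_k+|\partial\phi|_{k+1}.\tag{2.7}$$

For $r\ge\frac12$ we also have

$$|\phi(x)|\lesssim r^{-1+\delta}\big(\|\phi\|_{H^2}+\|\Omega\phi\|_{H^2}\big).\tag{2.8}$$

This follows from $W^{1,s}(\mathbb S^2)\subset L^\infty$ with $s=2/(1-\delta)$, and the uniform trace bound $\|\phi\|_{L^s(|x|=r)}\lesssim\|\phi\|_{H^2}$.

### Quoted linear estimates

We use standard local existence, uniqueness and continuation theory for quasilinear wave equations [Hö], and the following Strichartz estimates:

$$\|e^{\pm it|D|}f\|_{L^4(\mathbb R^{1+3})}\lesssim\|f\|_{\dot H^{1/2}},\tag{S1}$$

$$\|\phi^\flat\|_{L^2L^\infty}\lesssim T^\delta\big(\|\partial\phi^\flat(T/2)\|_{H^1}+\|\Box\phi^\flat\|_{L^1H^1}\big),\tag{S2}$$

$$\big\||\phi^\natural|_0\big\|_{L^2L^6}\lesssim\big\||\partial\phi|_0(T/2)\big\|_{L^2}+\big\||(\Box+\Delta_K)\phi|_0\big\|_{L^1L^2}.\tag{S3}$$

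Estimate (S1) is classical; see [KT]. Let $P_\mu$ be the Littlewood–Paley projections. Then (S2) follows from $\|e^{it|D|}P_\mu f\|_{L^s_tL^\infty_x}\lesssim\mu^{3/2-1/s}\|f\|_2$, valid for $s>2$, and Hölder's inequality in time.

For (S3), start from the endpoint estimate $\|e^{it\langle D\rangle}f\|_{L^2_tL^6_x}\lesssim\|f\|_{H^{5/6}}$ of [KT, MNO]. Rescaling gives

$$\|e^{it\sqrt{\mu^2-\Delta}}f\|_{L^2_tL^6_x}\lesssim\mu^{-1/2}\|\sqrt{\mu^2-\Delta}\,f\|_2 .$$

Now expand in eigenfunctions of $\Delta_K$ and apply Minkowski's inequality.

We also use the Christ–Kiselev lemma [CK]. If an integral operator in time is bounded from $L^s_t$ to $L^{s'}_t$, with Banach space values and $s<s'$, then so is its retarded part.

### Gaining derivatives

**Lemma 3.** *Suppose $\||\partial W|_N\|_{L^\infty L^2}\lesssim\epsilon$. Let $0\le s\le1$, $k\le n$ and $2\le s'\le\infty$. If one of*

$$\||W^\natural|_k\|_{L^\infty L^{s'}},\quad\||\partial W|_k\|_{L^\infty L^{s'}},\quad\|\Theta_k[W^\flat]\|_{L^\infty L^2},\quad\|\Theta_k[W]\|_{L^2L^\infty}$$

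*is $\lessapprox\epsilon T^{-s}$, then the same bound holds with $k$ replaced by $k'=\min(k+25,n+5)$.*

*Proof.* Let $h=T^{-\delta}/4$. Take a smooth $\varphi$ supported in the unit ball of $\mathbb R^{1+3}$, with integral $1$ and vanishing moments of orders $1,\dots,M$. Let $\mathcal S$ be convolution with $h^{-4}\varphi(\cdot/h)$, composed with the spectral projector $1_{\Lambda\le1/h}$.

Write $\phi=\mathcal S\phi+(1-\mathcal S)\phi$ and use Taylor's formula. This gives

$$|\phi|_{k'}\lesssim\int\big(h^{k-k'}|\phi|_k+h^M|\phi|_{k'+M}\big)(\cdot+\zeta)\,d\pi(\zeta),\tag{2.9}$$

where $\pi$ is a probability measure on $\{|\zeta|\le h\}$. On each half of $I_T$ we support $\varphi$ in $\{t>0\}$ or in $\{t<0\}$, so that only times in $I_T$ occur.

Apply (2.9) to $W^\natural$, $\partial_{t,x}W$, $(-\Delta_K)^{1/2}W$ and $(\nabla_x+\nu\partial_t)W$, or to their means. Use (2.1) and take norms. The first term loses at most $T^{25\delta}$. The second is $O(h^MT\epsilon)=O(\epsilon/T)$, because $k'+M\le N-2$. ∎

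## 3. The approximating family and the bootstrap

Until the end of Section 9 the data are in $C_c^\infty$. No constant depends on their support.

Let $1=\sum_{\rho=1,2,4,\dots}\chi_\rho(x)$ be a dyadic partition of unity, with $\chi_\rho$ supported where $\langle x\rangle\sim\rho$ and $r\le2\rho$. Let $\varphi_s$ be a standard mollifier in $x$, supported in $r\le s/10$. For $R=1,2,4,\dots$ put

$$f^R=\sum_{\rho\le R}\chi_\rho f+\sum_{\rho>R}\varphi_{\rho/R}*(\chi_\rho f^\flat),$$

and define $g^R$ in the same way. Let $W^R$ be the solution with these data. The family $\{W^R\}$ is finite and contains the solution we want. Set $W^{1/2}=0$, $D^R=W^R-W^{R/2}$, and

$$[\psi]=\big\||\partial\psi|_{n-2}(1)\big\|_{L^2}+\|\partial\psi^\flat(1)\|_{\dot H^{-1/2}} .$$

Each of $\psi=D^R$ and $\psi=(ZW^R,W^R)$ solves a linear system

$$P\psi=\mathcal B(\psi,\Delta_KU)+\mathcal N'(U,\psi),\qquad P=\Box+(1+\ell(W^R))\Delta_K,\quad U=(W^R,W^{R/2}).\tag{3.1}$$

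Here $\mathcal B$ is a constant bilinear map and $\mathcal N'$ is admissible. This follows by subtracting two copies of (1.1), or by applying $Z$ to it.

**Lemma 4.** *We have $\|\langle x\rangle^a|\partial W^R|_N(1)\|_2\lesssim\epsilon$, and*

$$[D^R]\lesssim\epsilon R^{-a},\qquad[W^R]+[ZW^R]\lesssim\epsilon R^{1-a}.$$

*Moreover, $W^{R\natural}=0$ for $r\ge t+2R$.*

*Proof.* Let $h_\rho=(\nabla_{x,y}(\chi_\rho f),\chi_\rho g)$. Hardy's inequality $\|\langle x\rangle^{a-1}f\|_2\lesssim\|\langle x\rangle^a\nabla_xf\|_2$ gives $\sum\rho^{2a}\|h_\rho\|_{H^N}^2\lesssim\epsilon^2$.

We have $\partial W^R(1)=\sum h_\rho^R$, where $h^R_\rho=h_\rho$ for $\rho\le R$ and $h^R_\rho=\varphi_{\rho/R}*h_\rho^\flat$ otherwise. Each term is supported where $\langle x\rangle\sim\rho$. This gives the Sobolev bounds for spatial derivatives of $\partial W^R$ and $\partial D^R$.

Next, $L^{3/2}\subset\dot H^{-1/2}$ and $|1-\hat\varphi_s(\xi)|\lesssim(s|\xi|)^{1/2}$. Hence

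$$\|h_\rho^{R\flat}\|_{\dot H^{-1/2}}\lesssim\epsilon\rho^{1/2-a},\qquad\|h_\rho^\flat-h_\rho^R\|_{\dot H^{-1/2}}\lesssim\epsilon(\rho/R)^{1/2}\rho^{-a}\quad(\rho>R).$$

Since $a>\frac12$, these sum to $O(\epsilon)$ and $O(\epsilon R^{-a})$ respectively.

Use (1.1) to eliminate $\partial_t^2W^R$ from $\partial ZW^R(1)$. Besides $\partial W^R$, we obtain three kinds of terms, with coefficients affine in $x$.

- *Terms $\nabla_xh^R_\rho$.* Interpolation between $L^2$ and $\dot H^1$ gives $\|xh_\rho^{R\flat}\|_{\dot H^{1/2}}\lesssim\epsilon\rho^{1-a}\min(1,R/\rho)^{1/2}$. The same bound holds for $x\nabla_xh_\rho^{R\flat}$ in $\dot H^{-1/2}$ and for $x\nabla_xh^R_\rho$ in $H^{N-1}$. The sum over $\rho$ is $O(\epsilon R^{1-a})$.
- *Terms containing a $y$-derivative of $W^R$.* They are supported in $r\le2R$, so they are $O(\epsilon R^{1-a})$ in $H^{N-1}$. Their means vanish or are quadratic in $\partial W^R$.
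- *Terms quadratic in $\partial W^R$.* They are $O(\epsilon^2)$ in $H^{N-1}\cap L^{3/2}$, because $2a\ge1$.

Higher time derivatives are expressed inductively through (1.1) and (3.1). Undifferentiated factors are bounded in $L^\infty$ by Sobolev's inequality.

Finally, projecting (1.1) gives $|PW^{R\natural}|_0\le C|\partial W^{R\natural}|_0$ on compact time intervals. The energy inequality in $\{r\ge t+2R\}$ and Gronwall's lemma give the support property. ∎

For a function $V(t,x)\ge0$ define the cone norm

$$\mathcal K_T(V)=\sup_{(t_0,x_0)\in\mathbb R^{1+3}}(T+|t_0|)\int_{I_T}\frac1{|t-t_0|}\int_{|x-x_0|=|t-t_0|}V\,dS\,dt .$$

**Bootstrap assumptions.** Every member $W$ of the family exists on $[1,T_*]$ with $|u|\le\frac12$. For all $2\le T\le T_*$ it satisfies

$$\|\Theta_n[W]\|_{L^2L^\infty}\le\eta T^{-\kappa},\tag{B1}$$

$$\|\Theta_0[W^\flat]\|_{L^\infty L^2}+T^{1/2}\big\||W^\natural|_n\big\|_{L^\infty L^3}\le\eta T^{\kappa/2},\tag{B2}$$

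$$\big\||\partial W|_n\big\|_{L^\infty L^6}\le\eta T^{-1/2-\kappa},\tag{B3}$$

$$\mathcal K_T(|W^\natural|_n^2)\le\eta^2 .\tag{B4}$$

By local theory these hold for $T_*=2$, with $C\epsilon$ in place of $\eta$. The left sides are continuous in $T$, since the solutions are smooth and compactly supported in $x$.

We will show that the assumptions imply $\||\partial W|_N\|_2\lesssim\epsilon$, hence $|u|\lesssim\epsilon$, and that they imply (B1)–(B4) with $C\epsilon$ in place of $\eta$. Global existence then follows by continuity.

## 4. Energy estimates

For smooth $\psi$ with compact support in $x$, define

$$X_k(T)^2=\sup_{1\le t\le T}\int|\partial\psi|_k^2\,dx+\sup_{t_0,x_0}\int_1^T\!\!\int_{|x-x_0|=|t-t_0|}|G_\nu\psi|_k^2\,dS\,dt,\qquad\nu=\frac{x-x_0}{t-t_0}.$$

Foliate $\{|q|\le T\}$ by the cones $q=\text{const}$, and use $w\ge t$ elsewhere. This gives

$$\|\Psi_k[\psi]\|_{L^2L^2}\lesssim(\log T)^{1/2}X_k(T).\tag{4.1}$$

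Let $W$ be a member of the family and $P=\Box+(1+u)\Delta_K$. We claim that

$$X_k(T)\lesssim\big\||\partial\psi|_k(1)\big\|_2+\big\||P\psi|_k+\Theta_n[W]\Psi_k[\psi]\big\|_{L^1([1,T];L^2)}\tag{4.2}$$

if $k=n-2$, or if $k=N$ and $\psi=W$.

Let $\mathsf D$ be the exterior derivative of $K$ plus its adjoint. It is a self-adjoint elliptic differential operator on forms, and $\mathsf D^2=-\Delta_K$ on functions. Let $\Phi=(\partial_{t,x}^\alpha\mathsf D^j\psi)_{|\alpha|+j\le k}$, and set

$$e=\int_K|\partial_{t,x}\Phi|^2+(1+u)|\mathsf D\Phi|^2,\qquad\mathbf p=-2\int_K\Phi_t\cdot\nabla_x\Phi .$$

Then $e\sim|\partial\psi|_k^2$ and $e-\nu\cdot\mathbf p\sim|G_\nu\psi|_k^2$.

Each term of $[\partial^\alpha\mathsf D^j,u]\Delta_K\psi$ has at least one derivative on $u$. Its $L^2(K)$ norm is therefore $O(|\partial W|_n|\nabla_y\psi|_k)$, plus $O(|\partial W|_N|\nabla_yW|_n)$ when $k=N$. Both are $O(\Theta_n[W]\Psi_k[\psi])$. Integrating by parts on $K$, we find

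$$|\partial_te+\operatorname{div}_x\mathbf p|\lesssim|\partial\psi|_k\big(|P\psi|_k+\Theta_n[W]\Psi_k[\psi]\big).$$

Integration over slabs and solid cones proves (4.2).

**Proposition 5.** *For $\psi=W$ we have*

$$X_N(T_*)+\sup_{t\le T_*}\big\|(1+(r-t)_+)^a|\partial W|_N\big\|_2\lesssim\epsilon .\tag{4.3}$$

*Proof.* By (2.3), (4.1), (4.2) and (B1),

$$X_N(T)\lesssim\epsilon+\eta X_N(T)\sum_{T'}T'^{-\kappa}(\log T')^{1/2}\lesssim\epsilon+\eta X_N(T).$$

The last term is absorbed.

For $s\ge0$, repeat the argument in the region $\{r\ge t+s\}$, using only the cones $r=t+s'$ with $s'\ge s$. The boundary flux has the favourable sign, so

$$\int_{r\ge t+s}|\partial W|_N^2(t)\,dx\lesssim\int_{r\ge1+s}|\partial W|_N^2(1)\,dx .$$

Integrate this against $s^{2a-1}ds$. ∎

## 5. The linearized equation

Let $E$ be the retarded solution operator of $-\Box$ from time $1$:

$$EF(t,x)=\frac1{4\pi}\int_1^t\frac1{t-t'}\int_{|x'-x|=t-t'}F(t',x')\,dS\,dt' .$$

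**Lemma 6.** *Let $V=|U^\natural|_n^2$, with $U$ as in (3.1). For $2\le T'\le T\le T_*$,*

$$\|V^{1/2}E(1_{I_{T'}}V^{1/2}h)\|_{L^2L^2}\lesssim\eta^2T^{-1}\|h\|_{L^2(I_{T'}\times\mathbb R^3)},\tag{5.1}$$

$$\|V^{1/2}e^{\pm it|D|}f\|_{L^2L^2}\lesssim\eta T^{-1/2}\log T\,\|f\|_{\dot H^{1/2}} .\tag{5.2}$$

*Proof.* By (B4), $E(1_{I_{T'}}V)\lesssim\eta^2/T$ for $t\in I_T$, and $E^*(1_{I_T}V)\lesssim\eta^2/T$ everywhere. The kernel of $E$ is positive, so

$$|E(1_{I_{T'}}V^{1/2}h)|^2\le E(1_{I_{T'}}V)\,E(1_{I_{T'}}|h|^2).$$

Multiply by $1_{I_T}V$ and integrate to get (5.1).

By the formula for radial Fourier transforms, the kernel $k_\mu$ of $e^{\pm it|D|}P_\mu^2$ satisfies

$$|k_\mu(t,x)|\lesssim\mu^2|x|^{-1}\sum_\pm\langle\mu(t\pm|x|)\rangle^{-2}.$$

The right side is a superposition of time translates of the cone measure in $\mathcal K_T$, with total weight $O(\mu)$. Hence $|k_\mu|*(1_{I_T}V)\lesssim\mu\eta^2/T$. A $TT^*$ argument, with the same use of Cauchy–Schwarz as above, gives

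$$\|V^{1/2}e^{\pm it|D|}P_\mu f\|_{L^2L^2}\lesssim\eta(\mu/T)^{1/2}\|f\|_2 .$$

Sum this over the $O(\log T)$ dyadic frequencies $T^{-1}\le\mu\le T^2$.

The lower frequencies of $e^{\pm it|D|}f$ are $O(T^{-1}\|f\|_{\dot H^{1/2}})$ in $L^\infty$. The higher ones obey the same bound in $L^2$. For both we use $\|V^{1/2}(t)\|_{L^2\cap L^\infty}\lesssim\epsilon$, which follows from (4.3). ∎

**Proposition 7.** *The solutions $\psi$ of (3.1) satisfy*

$$X_{n-2}(T)+\|\partial\psi^\flat\|_{L^\infty\dot H^{-1/2}}+\big\||P\psi|_{n-2}\big\|_{L^1L^2}\lessapprox[\psi].$$

*Proof.* Let $X_*=\sup_{2\le T\le T_*}T^{-\delta}X_{n-2}(T)$. Since $|\psi|_{n-2}\lesssim|\psi^\flat|+|\partial\psi|_{n-2}$, estimate (2.3) gives

$$|P\psi|_{n-2}\lesssim\Theta_n[U]\Psi_{n-2}[\psi]+V^{1/2}|\psi^\flat| .\tag{5.3}$$

Average (3.1) over $K$, integrate by parts, and use (2.4). With $Q'$ the null-form part of $\mathcal N'$, we get

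$$\Box\psi^\flat=Q'(U^\flat,\psi^\flat)+F,\qquad|F|\lesssim V^{1/2}|\partial\psi|_0 .$$

Write $\psi^\flat=\psi_1+\psi_2$ with $\psi_2=-EF$. By (5.1),

$$\|V^{1/2}\psi_2\|_{L^1L^2}\lesssim\eta^2\sum_{T'}(T'/T)^{1/2}X_{n-2}(T')\lesssim\eta^2T^\delta X_* .\tag{5.4}$$

Interpolating (B1) and (B2) gives $\|\Theta_0[U^\flat]\|_{L^4L^4}\lesssim\eta T^{-\kappa/4}$. Also $|Q'|\lesssim\Theta_0[U^\flat]\Psi_0[\psi]$. As $\delta<\kappa/8$, (4.1) yields

$$\|Q'\|_{L^{4/3}([1,T_*]\times\mathbb R^3)}\lesssim\eta X_* .$$

Apply the dual of (S1), then (5.2), then the Christ–Kiselev lemma with $\frac43<2$. This gives

$$\|\partial\psi_1\|_{L^\infty\dot H^{-1/2}}\lesssim[\psi]+\eta X_*,\qquad\|V^{1/2}\psi_1\|_{L^1L^2}\lesssim\eta\log T\,([\psi]+\eta X_*).\tag{5.5}$$

By (B1), (4.1), (5.4) and (5.5), the right side of (5.3) is $O(\eta T^\delta([\psi]+X_*))$ in $L^1L^2$. Summing over $T'$ in (4.2) gives $X_*\lesssim[\psi]+\eta X_*$. Hence $X_*\lesssim[\psi]$.

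Finally, the dual of (5.2) gives

$$\|\partial\psi_2\|_{L^\infty\dot H^{-1/2}}\lesssim\sum_{T'}\eta\log T'\,X_{n-2}(T')\lessapprox[\psi].\qquad∎$$

From now on $W=W^{R_0}$ is an arbitrary member of the family, and we redefine $W^R=W$ for $R\ge R_0$. Every estimate proved for $W$ then holds for each $W^R$. For real $s\ge1$, $W^s$ means $W^R$ with $R$ the largest dyadic number not exceeding $s$.

Lemma 4 and Proposition 7 give

$$\|D^R\|_{\mathcal Y}+\|W-W^R\|_{\mathcal Y}\lessapprox\epsilon R^{-a},\qquad\|ZW^R\|_{\mathcal Y}\lessapprox\epsilon R^{1-a},\tag{$\star$}$$

where $\|\psi\|_{\mathcal Y}=\||\partial\psi|_{n-2}\|_{L^\infty L^2}+\|\partial\psi^\flat\|_{L^\infty\dot H^{-1/2}}$.

## 6. Decay at fixed time

**Proposition 8.** *For $t\in I_T$,*

$$\big\||W^\natural|_{n+2}\big\|_{L^p}+\big\||\partial W|_{n+2}\big\|_{L^6\cap L^\infty}\lessapprox\epsilon T^{-a},\qquad\big\||W^\natural|_{n+2}\big\|_{L^3}\lessapprox\epsilon T^{-1/2},\tag{6.1}$$

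$$\|\Theta_2[W^\flat]\|_{L^2}\lessapprox\epsilon .\tag{6.2}$$

*In particular, (B2) and (B3) hold with $C\epsilon$ in place of $\eta$.*

*Proof.* **Step 1: an amplitude for the massive part.** Let $c=(1+u^\flat)^{1/2}$. Projecting (1.1) gives

$$(\Box+c^2\Delta_K)W^\natural=\big(\mathcal N(W,W)-u^\natural\Delta_KW\big)^\natural .$$

The term $\mathcal N(W^\flat,W^\flat)$ does not contribute. So for $\phi=\partial^\alpha_{t,x}\Lambda^jW^\natural$, with $|\alpha|+j\le k$ and $n-10\le k\le n$,

$$|(\Box+c^2\Delta_K)\phi|_0\lesssim|\partial W|_{k+2}|W^\natural|_{k+2}.\tag{6.3}$$

For the rest of this step take $W=W^R$ with $R\le T$. Then $r\le5t$ on the support of $W^\natural$. Put $\sigma=1-r^2/t^2$, with positive and negative parts $\sigma_\pm\ge0$, and

$$J_k=t^{-1}|ZW^\natural|_k+\big(t^{-1}+\sigma_-+|\partial W|_k\big)|W^\natural|_k .$$

Note that $|\nabla_xJ_k|\lesssim J_{k+1}$. The identity

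$$\Box=-\sigma\partial_t^2+t^{-1}\sum_i\Big(L_i\partial_i-\frac{x_i}tL_i\partial_t\Big)$$

and (6.3) give

$$|\sigma\phi_{tt}-c^2\Delta_K\phi|_0\lesssim J_{k+2}.\tag{6.4}$$

Let $\Phi=(\partial^\alpha_{t,x}\Lambda^jW^\natural)_{|\alpha|+j\le n-8}$, and define

$$\mathbf a=(\sigma_+^{3/2}\Phi_t,\ \sigma_+c\nabla_y\Phi),\qquad A=\|\mathbf a\|_{L^2(K)} .$$

The function $A$ is Lipschitz and supported in $r\le t$. We claim that

$$|W^\natural|_{n-10}\lesssim A+J_{n-8},\qquad|\nabla_xA|\lesssim J_{n-6}.\tag{6.5}$$

The first bound follows from (6.4) with $k=n-10$ and Poincaré's inequality, because $\phi_{tt}$ is a component of $\Phi$.

For the second, work in $r<t$, where $|\partial\sigma|\lesssim1/t$. Directly, $|t^{-1}L_i\mathbf a|_0\lesssim J_{n-6}$. By (6.4),

$$\partial_t\mathbf a=(\sigma^{1/2}c^2\Delta_K\Phi,\ \sigma c\nabla_y\Phi_t)+O(J_{n-6}).$$

The leading term is orthogonal to $\mathbf a$ in $L^2(K)$. So $|\partial_tA|\lesssim J_{n-6}$ almost everywhere. Since $\partial_i=t^{-1}L_i-(x_i/t)\partial_t$, the claim follows.

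**Step 2: decay of the massive part.** Write $A^R$ and $J^R_k$ for these quantities, and let $A_R=A^R-A^{R/2}$. For any member $W$, (6.5) gives

$$|W^\natural|_{n-10}\lesssim|(W-W^T)^\natural|_{n-10}+J^T_{n-8}+\sum_{R\le T}|A_R| .\tag{6.6}$$

Also

$$|A_R|\lesssim|D^{R\natural}|_{n-7}+\|D^{R\flat}\|_{L^\infty}|W^{R\natural}|_{n-7},\qquad|\nabla_xA_R|\lesssim J^R_{n-6}+J^{R/2}_{n-6}.\tag{6.7}$$

The support property in Lemma 4 gives

$$\sigma_-|W^{R\natural}|_k\lesssim\sum_{R'\le R}(R'/T)|D^{R'\natural}|_k .\tag{6.8}$$

By (B2) and (B3), $\||\partial W^R|_n|W^{R\natural}|_n\|_2\le\epsilon/T$. Together with $(\star)$ and (6.8), this gives $\|J^R_{n-6}\|_2\lessapprox\epsilon R^{1-a}/T$. Hence

$$\|A_R\|_p\lesssim\|A_R\|_2^{1-a}\|\nabla_xA_R\|_2^a\lessapprox\epsilon R^{-a(1-a)}(R^{1-a}/T)^a=\epsilon T^{-a}.$$

There are $O(\log T)$ such terms. The first two terms of (6.6) are $\lessapprox\epsilon T^{-a}$ in $H^1\subset L^p$. By Lemma 3, $\||W^\natural|_{n+5}\|_p\lessapprox\epsilon T^{-a}$.

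Sobolev embedding and interpolation with (4.3) now give the massive part of (6.1).

**Step 3: the zero mode in $L^6$.** Let $k=n-10$. By $(\star)$ it suffices to treat $W^{T\flat}$.

On $r\ge t/2$, use (2.8), $(\star)$ and $\|\cdot\|_6\le\|\cdot\|_2^{1/3}\|\cdot\|_\infty^{2/3}$. Since $a\le\frac23$,

$$\sum_{R\le T}\big\||\partial D^{R\flat}|_k\big\|_{L^6(r\ge t/2)}\lessapprox\epsilon\sum_{R\le T}R^{-a}(R/T)^{2/3}\lessapprox\epsilon T^{-a}.$$

On the ball $r\le t/2$ we have $w\sim t$. Sobolev's inequality on this ball, (2.7) and (2.5) give

$$\big\||\partial W^{T\flat}|_k\big\|_{L^6(r\le t/2)}\lessapprox\epsilon T^{-a}+\big\||\partial W^T|_n\big\|_4^2 .$$

The last term is $O(\epsilon T^{-3/4})$, by (4.3) and (B3). Lemma 3 and Sobolev embedding complete the proof of (6.1).

**Step 4: the weighted energy of the zero mode.** We first show that $\|r\,\Box W^\flat\|_{3/2}\lessapprox\epsilon$. By (2.5), (B2), (B3) and (6.1), the region $r\le2t$ contributes at most a constant times

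$$t^{1/2}\|\Theta_0[W^\flat]\|_2\|\partial W^\flat\|_6+t\big\||W^\natural|_1\big\|_3^2\lessapprox\epsilon .$$

The region $r\ge2t$ contributes $O(\|r^{1/2}|\partial W|_0\|^2_{L^3(r\ge2t)})=O(\epsilon^2)$, by (4.3).

Apply this to $W^R$, and use (2.6) with spatial $\alpha$. Since $L^{3/2}\subset\dot H^{-1/2}$, $(\star)$ gives

$$\|SW^{R\flat}\|_{\dot H^{1/2}}+\|ZW^{R\flat}\|_{\dot H^{1/2}}\lessapprox\epsilon R^{1-a}.$$

Consider the bilinear form

$$\mathfrak m(\phi,\phi')=\int\Big(\partial_t\phi\cdot S\phi'+\sum_i\partial_i\phi\cdot L_i\phi'\Big)dx .$$

Expanding shows that it is symmetric, and that $\mathfrak m(\phi,\phi)=\int(q|\partial\phi|^2+r|G\phi|^2)\,dx$. Telescoping and the duality between $\dot H^{-1/2}$ and $\dot H^{1/2}$ give

$$|\mathfrak m(W^\flat,W^\flat)|\le\sum_R\big|\mathfrak m\big(D^{R\flat},(W^R+W^{R/2})^\flat\big)\big|\lessapprox\epsilon^2\sum_RR^{1-2a}\lesssim\epsilon^2 .$$

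By (4.3), $\int(1+(r-t)_+)|\partial W^\flat|^2dx\lesssim\epsilon^2$. As $t\le r+|q|$, we conclude that $\|\Theta_0[W^\flat]\|_2\lessapprox\epsilon$. Lemma 3 gives (6.2). ∎

## 7. The undifferentiated zero mode

To use the flat Strichartz estimates we must treat $u\Delta_K\psi$ as a source term. The next lemma allows this.

**Lemma 9.** $\|w^{1/2}W^\flat\|_{L^2L^\infty}\lessapprox\epsilon$.

*Proof.* Let $\phi=W^\flat$. It equals a free wave minus $E(\Box\phi)$.

Split the data of the free wave using the $\chi_\rho$. By Huygens' principle, the piece with index $\rho$ is supported where $w\lesssim\rho$. By (S2) it contributes $\lessapprox\epsilon\rho^{1/2-a}$, which is summable.

By (B4), $E(|W^\natural|_1^2)\lesssim\epsilon T^{-1}\log T$, which is acceptable. In view of (2.5), it now suffices to prove

$$E|Q(\phi,\phi)|(t,x)\lessapprox\epsilon^2(Tw)^{-1/2},\qquad t\in I_T .\tag{7.1}$$

By (2.1) and Sobolev's inequality on unit balls, the integral of $\Theta_0[\phi]^2$ over any sphere of radius $\rho$ is $\lesssim\min(1,\rho^2)\|\Theta_2[\phi]\|_2^2$. So (6.2) gives, for $s\in\{\frac12,1\}$,

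$$E\big(t^{-s}\Theta_0[\phi]^2\big)\lessapprox\epsilon^2\int_1^t\frac{dt'}{\langle t-t'\rangle t'^s}\lessapprox\epsilon^2T^{-s}.\tag{7.2}$$

Fix $(t,x)$. Primes denote values at a point $(t',x')$ of its backward cone. Put $\rho=t-t'$ and $\nu=(x-x')/\rho$. We split the cone into two parts.

*The part where $1+|q'|\ge\frac12(1+|q|)$.* Here $w'\ge\min(w/2,t')$. So (2.2) gives

$$|Q|\lesssim\big((t'w)^{-1/2}+t'^{-1}\big)\Theta_0[\phi]^2,$$

and (7.2) gives the bound in (7.1).

*The part where $1+|q'|<\frac12(1+|q|)$.* Along the null segment from $(t',x')$ to $(t,x)$, the function $t-r$ is nondecreasing and concave. Monotonicity forces $q>0$, so $q-q'\ge w/2$. Concavity gives

$$|\nu-\omega'|^2=2(1-\nu\cdot\omega')\ge2(q-q')/\rho\ge w/\rho .$$

Now $|\nu-\omega'||\partial\phi|\lesssim|G_\nu\phi|+|G_{\omega'}\phi|$. Also (2.2) gives $|Q|\lesssim|\partial\phi|\min(|G_\nu\phi|,|G_{\omega'}\phi|)$. Therefore

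$$|Q|\lesssim(\rho/w)^{1/2}|G_\nu\phi||G_{\omega'}\phi| .$$

The $L^2$ norm of $G_\nu\phi$ on the cone is $O(\epsilon)$, by (4.3). By Cauchy–Schwarz and (7.2), this part contributes at most

$$C\epsilon w^{-1/2}\big(E|G\phi|^2\big)^{1/2}\lessapprox\epsilon^2(Tw)^{-1/2}.\qquad∎$$

**Corollary 10.** *The bounds $(\star)$ also hold for*

$$\|\psi\|_{\mathcal Y}=\big\||\psi^\natural|_{n-3}\big\|_{L^2L^6}+\big\||\psi|_{n-4}\big\|_{L^2L^\infty}.$$

*Proof.* For $\psi$ as in (3.1) and $u=\ell(W^R)$, we have

$$|u\Delta_K\psi|_{n-3}\lesssim\big(w^{1/2}|W^{R\flat}|+\Theta_n[W^R]\big)\Psi_{n-2}[\psi].$$

By Lemma 9, (B1), (4.1) and Proposition 7, it follows that $\||(\Box+\Delta_K)\psi|_{n-3}\|_{L^1L^2}\lessapprox[\psi]$. Apply (S2), (S3) and $W^{1,6}\subset L^\infty$. ∎

## 8. Improvement of (B1)

We may assume $T\ge16$, since otherwise (4.3) suffices.

**The massive part.** By (B1) and (B3), $\||\partial W^R|_n|W^{R\natural}|_n\|_{L^2L^6}\lesssim\epsilon/T$. So (6.7), (6.8) and Corollary 10 give, for $R\le T$,

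$$\|J^R_{n-6}\|_{L^2L^6}+\|\nabla_xA_R\|_{L^2L^6}\lessapprox\epsilon R^{1-a}/T,\qquad\|A_R\|_{L^2L^6}\lessapprox\epsilon R^{-a}.$$

Step 2 of Proposition 8 also gives

$$\|A_R\|_{L^2L^6}\lesssim T^{1/2}\|\nabla_xA_R\|_{L^\infty L^2}\lessapprox\epsilon R^{1-a}T^{-1/2}.$$

The Gagliardo–Nirenberg inequality $\|A\|_\infty^2\lesssim\|A\|_6\|\nabla A\|_6$ now yields

$$\|A_R\|_{L^2L^\infty}\lessapprox\epsilon T^{-1/2}R^{-b}\min(1,RT^{-1/2})^{1/2}.$$

The first two terms of (6.6) are $\lessapprox\epsilon T^{-a}$ in $L^2L^\infty$. Summing over $R$, we get

$$\big\||W^\natural|_{n-10}\big\|_{L^2L^\infty}\lessapprox\epsilon T^{-1/2-b/2}.\tag{8.1}$$

**Second derivatives of the zero mode.** Let $k=n-11$. We show that

$$\big\|w^{1/2}|\partial^2W^\flat|_k\big\|_{L^2L^\infty}\lessapprox\epsilon T^{-b/2}.\tag{8.2}$$

Where $w\le T^{1/2}$ we have $r\ge t/2$. Take $s=T^{1/2}$. Apply Corollary 10 to $W-W^s$ and (2.8) to $W^s$. The contribution is

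$$\lessapprox\epsilon T^{1/4}\big(s^{-a}+T^{-1/2}s^{1-a}\big)\lesssim\epsilon T^{-b/2}.$$

Where $w\sim s$ with $T^{1/2}\le s\lesssim T$, apply Corollary 10 to $W-W^s$ and (2.7) to $W^{s\flat}$. In this region (2.5), (B1) and (6.1) give

$$\big\||\Box W^{s\flat}|_k\big\|_{L^2L^\infty(w\sim s)}\lessapprox\epsilon s^{-1/2}T^{-a}.$$

The other terms in (2.7) are $\lessapprox\epsilon s^{1-a}$ in $L^2L^\infty$. The contribution is therefore

$$\lessapprox\epsilon\big(s^{1/2-a}+s^{-1}T^{1-a}\big)\lesssim\epsilon T^{-b/2}.$$

Summing over dyadic $s$ proves (8.2).

**First derivatives of the zero mode.** Apply Taylor's formula with step $h=T^{b/4}$ in each coordinate direction. In time, choose the direction that stays in $I_T$. Such a step changes $w$ by a factor at most $1+h$. Hence

$$\big\|w^{1/2}\partial W^\flat\big\|_{L^2L^\infty}\lesssim h^{-1/2}\|w^{1/2}W^\flat\|_{L^2L^\infty}+h^{3/2}\|w^{1/2}\partial^2W^\flat\|_{L^2L^\infty}.$$

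By Lemma 9 and (8.2), $\|w^{1/2}|\partial W^\flat|_k\|_{L^2L^\infty}\lessapprox\epsilon T^{-b/8}$.

Next, $\partial_i+\omega_i\partial_t=t^{-1}L_i+(q/t)\omega_i\partial_t$. Use this for $r\le2t$, and use $w\ge t$ elsewhere. For $\phi=\phi(t,x)$ we get

$$t^{1/2}|G\phi|_k\lesssim t^{-1/2}|Z\phi|_k+w^{1/2}|\partial\phi|_k .$$

Apply this to $\phi=W^{T\flat}$. By Corollary 10, both $t^{-1/2}|ZW^{T\flat}|_k$ and $t^{1/2}|\partial(W-W^T)^\flat|_k$ are $\lessapprox\epsilon T^{-b}$ in $L^2L^\infty$.

Combining these bounds with (8.1) and Lemma 3, we obtain

$$\|\Theta_n[W]\|_{L^2L^\infty}\lessapprox\epsilon T^{-b/8}.$$

Since $\kappa=b/10$ and $\delta$ is small, (B1) holds with $C\epsilon$ in place of $\eta$.

## 9. Improvement of (B4)

Here no factor $T^{C\delta}$ may be lost. Let $\Phi=(\partial^\alpha_{t,x}\Lambda^jW^\natural)_{|\alpha|+j\le n}$. With norms and inner products in $L^2(K)$, set

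$$e=\|\partial_{t,x}\Phi\|^2+c^2\|\nabla_y\Phi\|^2,\qquad\mathbf p=-2\langle\Phi_t,\nabla_x\Phi\rangle,\qquad\varrho=|\partial W|_{n+2}|W^\natural|_{n+2}^2 .$$

Then $e-\nu\cdot\mathbf p\gtrsim|W^\natural|_n^2$ for every unit vector $\nu$. By (6.3),

$$\partial_te+\operatorname{div}\mathbf p=O(\varrho),\qquad e=2\|\Phi_t\|^2+\tfrac12\Box\|\Phi\|^2+O(\varrho).\tag{9.1}$$

Consequently, for $r\le7t$,

$$\mathbf p_i-\frac{x_i}te=-2\langle\Phi_t,t^{-1}L_i\Phi\rangle-\frac{x_i}{2t}\Box\|\Phi\|^2+O(\varrho).\tag{9.2}$$

By (6.1), $\|\varrho\|_{6/5}\lessapprox\epsilon^3T^{-1-a}$. Hölder's inequality and (6.1) give, on any ball $B_\rho$ of radius $\rho$,

$$\int_{B_\rho}\varrho\,dx\lesssim\epsilon^2\rho^{1/2}t^{-3/2-b/2},\qquad\int_{B_\rho}e\,dx\lesssim\epsilon^2t^{C\delta}(\rho/t)^{1+2b}.\tag{9.3}$$

Splitting $W=W^T+(W-W^T)$ and using $(\star)$ gives $\||t^{-1}ZW^\natural|_{n-2}\|_{L^2(r\le10t)}\lessapprox\epsilon T^{-a}$. At order $N$ the same quantity is $O(\epsilon)$, by (4.3). So (2.9) gives

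$$\big\||t^{-1}L_i\Phi|_0\big\|_{L^2(r\le7t)}\lesssim\epsilon t^{-1/2}.\tag{9.4}$$

**Lemma 11.** *For every ball $B_\rho$ and every $1\le t\le T_*$,*

$$\int_{B_\rho}e(t,x)\,dx\lesssim\epsilon^2(\rho/t)^{1+b}.$$

*Proof.* Fix the time $t=t_2$. Write the ball as $B(t_2v,t_2\lambda)$. By (4.3) we may assume $\lambda\le1$.

If $|v|>5$, the ball lies in $r\ge4t_2$. There (4.3) and Sobolev's inequality give $\|e^{1/2}\|_{L^p}\lesssim\epsilon t_2^{-a}$, and Hölder's inequality finishes the proof.

Let $|v|\le5$. Take a smooth $\chi\ge0$, equal to $1$ on the unit ball and supported in the ball of radius $2$. Put $\tilde\chi=\chi((x/t-v)/\lambda)$. It is supported in $r\le7t$ and satisfies $(\partial_t+\frac xt\cdot\nabla_x)\tilde\chi=0$. Hence

$$\frac d{dt}\int\tilde\chi e\,dx=\int\nabla_x\tilde\chi\cdot\Big(\mathbf p-\frac xte\Big)dx+O\Big(\int_{r\le7t}\varrho\,dx\Big).$$

Insert (9.2) and integrate over $[t_1,t_2]$. In the term containing $\Box\|\Phi\|^2$, integrate by parts once in $(t,x)$. We have $|\partial^j\tilde\chi|\lesssim(\lambda t)^{-j}$, and $\partial\|\Phi\|^2=O(\epsilon^2)$ in $L^1_x$. With (9.3) and (9.4), we obtain

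$$\int\tilde\chi e(t_2)\,dx\lesssim\epsilon^2\big(t_1^{C\delta}\lambda^{1+2b}+\lambda^{-2}t_1^{-b/2}\big).$$

If $t_2\ge\lambda^{-8/b}$, take $t_1=\lambda^{-8/b}$. Otherwise use (9.3) directly at time $t_2$. In both cases the result is $O(\epsilon^2\lambda^{1+b})$, provided $8C\delta\le b^2$. We impose this last smallness condition on $\delta$, which is legitimate because $C$ is absolute. ∎

Now fix a vertex $(t_0,x_0)$ and a number $\rho=2^{-j}T$ with $j\ge1$. Integrate the first identity of (9.1) over the solid cone, for those $t\in I_T$ with $\rho\le|t-t_0|\le2\rho$. Lemma 11 and (9.3) bound the integral of $|W^\natural|_n^2$ over this part of the cone by

$$C\epsilon^2\big((\rho/T)^{1+b}+(\rho/T)^{3/2}\big).$$

Divide by $\rho$ and sum over $j$. The total is $O(\epsilon^2/T)$, and these parts occur only if $|t_0|\le2T$.

On the rest of the cone, $|t-t_0|\gtrsim T+|t_0|$, and the total flux is $O(\epsilon^2)$ by (4.3). Therefore $\mathcal K_T(|W^\natural|_n^2)\lesssim\epsilon^2$. This closes the bootstrap.

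**End of the proof of Theorem 1.** For $C_c^\infty$ data the solution is global. The three stated bounds follow from (4.3), (6.1) and (8.1).

As in (2.3), $|\Box W^\flat|_N\lesssim\Theta_n[W]\Psi_N[W]$. So $\Box W^\flat$ is bounded in $L^1([1,\infty);H^N)$, which gives scattering.

By Hardy's inequality, $C_c^\infty$ data are dense for the norm $\|\cdot\|_{N,a}$. The corresponding solutions are uniformly bounded. A subsequence therefore converges locally in $C^2$ to a global solution, and all the bounds pass to the limit. Uniqueness is part of the local theory. ∎

## 10. Proof of Theorem 2

The notation in this section is independent of Sections 2–9. We start at $t=0$, and may assume $0\le a<\frac12$ and $N\ge3$. Fix $0<s<\frac12-a$. Let $R\to\infty$, and put $\Gamma=R^s$ and $\beta=\Gamma R^{-2}$.

**The first component.** Take a smooth $\chi\ge0$ supported in the unit ball, with integral $1$. Set

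$$z=\beta\operatorname{Im}\int_{\mathbb R^3}e^{i(y+x\cdot\xi/R-t\langle\xi/R\rangle)}\chi(\xi)\,d\xi .$$

This solves the first equation of (1.2). Its data have norm $\|\cdot\|_{N,a}\lesssim\beta R^{3/2+a}\to0$. We have $|z_y|\le\beta$, and every derivative of $z$ is $O(\beta)$. Since $\langle\xi/R\rangle-1\le\frac12R^{-2}$ on the support of $\chi$,

$$z_y(t,0,t)\ge\beta/2\qquad(0\le t\le R^2).\tag{10.1}$$

**Linearization.** If $v$ solves the second equation, then $\zeta=e^v-1$ satisfies

$$\mathcal L\zeta:=(\Box+\partial_y^2-2z_y\partial_y)\zeta=0,\qquad\zeta>-1 .$$

We construct a solution of $\mathcal L\zeta=0$ with tiny data that reaches $-1$.

Use the coordinates $(t,x,\theta)$ with $\theta=y-t$. Then

$$\mathcal L=-\partial_t^2+2\partial_t\partial_\theta+\Delta_x-2z_y\partial_\theta .$$

Let $B=\int_0^tz_y\,dt'$, integrated at fixed $(x,\theta)$. Then $|B|\le\Gamma$ for $t\le R^2$. By (10.1), $B\ge\Gamma/2$ at the point $P_*$ given by $(t,x,\theta)=(R^2,0,0)$.

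Put $\mathcal L_B=e^{-B}\mathcal Le^B$. For an integer $\lambda$,

$$\mathcal L(e^{i\lambda\theta+B}\alpha)=e^{i\lambda\theta+B}\big(2i\lambda\partial_t\alpha+\mathcal L_B\alpha\big).$$

Choose $\alpha_0(x)\in C_c^\infty(\{r<1\})$ with $\alpha_0(0)=1$. Define $\alpha_{j+1}$ by

$$2i\partial_t\alpha_{j+1}=-\mathcal L_B\alpha_j,\qquad\alpha_{j+1}|_{t=0}=0 .$$

The coefficients of $\mathcal L_B$ are polynomials in derivatives of $B$. So each $\alpha_j$ is supported in $r\le1$, and each of its derivatives is bounded by a power of $R$ for $t\le R^2$.

Take $\lambda=\lceil e^{\Gamma/(4N+4)}\rceil$, which exceeds every power of $R$. Set

$$\zeta_{\rm app}=e^{i\lambda\theta+B}\sum_{j=0}^M\lambda^{-j}\alpha_j,\qquad\text{so that}\qquad\mathcal L\zeta_{\rm app}=\lambda^{-M}e^{i\lambda\theta+B}\mathcal L_B\alpha_M .$$

Let $\zeta_*$ solve $\mathcal L\zeta_*=0$ with the same data as $\zeta_{\rm app}$. In the original coordinates, the $H^3$ energy estimate for $\mathcal L$ has growth factor $e^{C\beta t}\le e^{C\Gamma}$, with $C$ independent of $M$. Hence

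$$\sup_{0\le t\le R^2}\|\zeta_*-\zeta_{\rm app}\|_{L^\infty}\le C_MR^{C_M}\lambda^{3-M}e^{(C+1)\Gamma}.$$

Fix $M$ so large that this tends to zero. Then $\operatorname{Re}\zeta_*(P_*)\ge\frac12e^{\Gamma/2}$ for large $R$. The data of $\zeta_*$ are supported in $r\le1$, and their $H^{N+1}\times H^N$ norm is $O(\lambda^{N+1})=O(e^{\Gamma/4})$.

**Conclusion.** Put $\zeta=-2e^{-\Gamma/2}\operatorname{Re}\zeta_*$. Then $\zeta(P_*)\le-1$, while the data of $\zeta$ are $O(e^{-\Gamma/4})$. Give $v$ the Cauchy data of $\log(1+\zeta)$. They are in $C_c^\infty$ and tend to zero in $\|\cdot\|_{N,a}$.

Cut off the data of $z$ outside $r\le2R^2$. They remain small, and nothing changes in the backward cone $\{r\le R^2-t\}$.

Suppose (1.2) had a $C^2$ solution on $[0,R^2]$ with these data. Uniqueness for the linear equations in that cone would give $e^{v(P_*)}-1=\zeta(P_*)\le-1$, which is impossible. ∎
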